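\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R} \def\C{\mathbb C} \def\HH{\mathbb H}

\begin{document}

\title[Zeros of Jensen polynomials]{Zeros of Jensen polynomials for the Riemann xi-function and other Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono, Rolen, Thorner, Tripp, and Wagner used a Hermite model to show that the Jensen polynomials $J^{d,n}(X)$ of the Riemann xi-function have real zeros for $n\gg e^{d/2}$. Reality for all $n$ now follows from the Alp\"oge--Claude proof of the Riemann hypothesis. We go further in two directions. First, for $n\gg \log d/\log\log d$, we find the $k$-th zero asymptotically whenever $k$ and $d-k$ tend to infinity. A model built from the gamma factor alone predicts all these zeros if and only if $n/\log d\to\infty$. For $n\sim\kappa\log d$ we compute its largest error, which is finite exactly when $\kappa>\frac18$. Second, we prove a logarithmic bound for the hyperbolicity threshold of Dirichlet series with a functional equation of Riemann's type. The bound is an asymptotic equality if the coefficients are periodic, or if the series has a zero in its half-plane of absolute convergence.
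\end{abstract}

\keywords{Riemann zeta function, Jensen polynomial, distribution of zeros}

\maketitle

\section{Introduction and Statement of Results}

Write the Riemann xi-function as $\xi(s)=H(s)\zeta(s)$, with $H(s):=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)$, and put
\begin{equation}\label{FJ}
F(z):=\xi\Big(\frac12+\sqrt z\Big)=\sum_{j=0}^\infty\frac{\gamma(j)}{j!}z^j,\qquad J^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)X^j.
\end{equation}
The numbers $\gamma(j)$ are positive. By a theorem of P\'olya \cite{Polya}, the Riemann hypothesis (RH) says exactly that every Jensen polynomial $J^{d,n}$ is {\it hyperbolic}, meaning that it has only real zeros.

Let $N(d)$ be the least $N\ge0$ such that $J^{d,n}$ is hyperbolic for all $n\ge N$. Griffin, Ono, Rolen, and Zagier \cite{GORZ} showed that $N(d)$ is finite by comparing $J^{d,n}$ with a Hermite polynomial. Griffin, Ono, Rolen, Thorner, Tripp, and Wagner \cite[Theorem 1.1]{GORTTW} made the comparison uniform in $d$ and obtained $N(d)\ll e^{d/2}$. Kim and Lee \cite{KL} proved $N(d)\ll_\epsilon d^{1/2+\epsilon}$ by an argument that does not locate the zeros. Holland \cite{Holland} compared the zeros with those of a hypergeometric polynomial when $d^5\ll n^3\log^2n$, and deduced a semicircle law in that range. Finally, Alp\"oge and Claude \cite{Alpoge} gave a formally verified proof that $\zeta(s)$ and all Dirichlet $L$-functions have no zeros with $\re s>\frac12$; see Banks \cite{Banks} for an account. Hence $N(d)=0$. We use their theorem below.

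Two questions raised by \cite{GORTTW} remain. The Hermite comparison tells us where the zeros are, and hyperbolicity does not. How small can $n$ be for such a description to persist? Also, $N(d)$ makes sense for Dirichlet series whose Riemann hypothesis is open or false. How large is it then?

We begin with the first question. The zeros $x_1>\dots>x_d$ of $J^{d,n}$ are negative and simple (see Lemma \ref{count}). Let $\HH$ be the upper half-plane, and let $G:=F'/F$. For $x<0$, the equation
\begin{equation}\label{saddle}
z=\frac n{G(z)}+\frac d{G(z)+1/x}
\end{equation}
has at most one solution $z\in\HH$, which we call the {\it saddle} of $x$. When it exists, we set
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(x):=\frac1\pi\im\Big(\log F(z)-zG(z)+n\log G(z)+d\log(1+xG(z))-\frac12\log W\Big),\\
W:=1+G'(z)\Big(\frac n{G(z)^2}+\frac d{(G(z)+1/x)^2}\Big).
\end{gathered}
\end{equation}
Here $\log F(z)$ is real for large positive $z$, and the other logarithms are principal. Our asymptotic statements refer to sequences along which $d\to\infty$. We call an index $k$ {\it interior} if $k\to\infty$ and $d-k\to\infty$, however slowly.

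\begin{theorem}\label{Thm1}
For a suitable absolute constant $c$, the following holds. If $n\ge c\log d/\log\log d$ and $k$ is interior, then $x_k$ has a saddle once $d$ is large, and
\[
\Phi(x_k)=k-\tfrac12+o(1).
\]
\end{theorem}

The Hermite model contains no arithmetic, whereas $\Phi$ involves $\zeta(s)$. To remove $\zeta(s)$, define $\Phi_0(x)$ by \eqref{saddle} and \eqref{Phi} with $\log F(z)$ replaced by $\log H(\frac12+\sqrt z)$, and with $G$ replaced by
\[
g(z):=\frac1{4\sqrt z}\log\Big(1+\frac{\sqrt z}{2\pi}\Big).
\]
The next theorem gives the exact accuracy of this model in terms of the sum over primes
\[
E(\kappa):=\frac1\pi\sum_p\arcsin\big(p^{-\frac12-4\kappa}\big),\qquad 0\le\kappa\le\infty.
\]
Note that $E(\kappa)=\infty$ for $\kappa\le\frac18$, and that $E(\infty)=0$.

\begin{theorem}\label{Thm2}
Suppose that $n/\log d\to\kappa\in[0,\infty]$.
\begin{enumerate}
\item If $\kappa>\frac18$ and $k$ is interior, then $\Phi_0(x_k)$ is defined once $d$ is large, and
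\[
\big|\Phi_0(x_k)-k+\tfrac12\big|\le E(\kappa)+o(1).
\]
\item For every $\kappa$, there is an interior $k$ such that $\Phi_0(x_k)$ is defined and $|\Phi_0(x_k)-k+\frac12|\to E(\kappa)$.
\end{enumerate}
\end{theorem}

Thus $\Phi_0$ predicts all interior zeros with error $o(1)$ if and only if $n/\log d\to\infty$, and with bounded error if and only if $\liminf n/\log d>\frac18$. We also obtain the semicircle law for all $d=o(n)$.

\begin{corollary}\label{semi}
Let $r_n>0$ solve $r_nG(r_n)=n$. If $d/n\to0$, then the empirical distribution of the numbers $\sqrt{n/d}\,(1+G(r_n)x_k)$, $1\le k\le d$, tends to the semicircle law on $[-2,2]$.
\end{corollary}

For the second question, let $L(s)$ be an ordinary Dirichlet series with real coefficients and constant term $1$ that converges absolutely in some half-plane. Suppose that
\[
H_L(s)=R(s)Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),\qquad R\ \text{rational},\quad r\ge1,\quad Q,\lambda_j>0,
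\]
is such that $\Lambda:=H_LL$ is entire of order $1$, is real on $\R$, and satisfies $\Lambda(s)=\Lambda(1-s)$. Let $m:=2\sum\lambda_j$ be the degree, and let $\Theta\ge\frac12$ be the upper limit of $\re\rho$ as $\rho\to\infty$ through the zeros of $\Lambda$. Define $N_L(d)$ as before, with $\Lambda$ in place of $\xi$ in \eqref{FJ}; the zero polynomial counts as hyperbolic. Such thresholds were studied by Wagner \cite{Wagner}, and the bound $O_\epsilon(d^{1/2+\epsilon})$ of \cite{KL} applies to them.

\begin{theorem}\label{Thm3}
For every such $L(s)$, we have
\[
N_L(d)\le\Big(\frac m4\Big(\Theta-\frac12\Big)+o(1)\Big)\log d.
\]
Equality holds if $L(s)$ has a zero in its open half-plane of absolute convergence, and also if its coefficients are periodic.
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The upper bound in Theorem \ref{Thm3} uses no form of RH. If $L(s)\ne0$ for $\re s>1$, as for self-dual automorphic $L$-functions, it gives $N_L(d)\le(\frac m8+o(1))\log d$. (A root number $-1$ is absorbed by $R(s)$.) Equality in the theorem holds, with $\Theta>1$, for the Davenport--Heilbronn function and for the Epstein zeta function of $u^2+5v^2$; see \cite{DH}. The series $(1+2^{\Theta-s})(1+2^{1-\Theta-s})\zeta(s)$ show that the constant is optimal for every $\Theta$.
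\item Theorems \ref{Thm1} and \ref{Thm2} do not treat zeros with $k$ or $d-k$ bounded. The range in Theorem \ref{Thm1} comes from Littlewood's bound for $\zeta'/\zeta$, and we do not claim that it is optimal. We also do not know whether equality holds in Theorem \ref{Thm3} for every $L(s)$.
\item For $n=0$, Ono \cite{Ono} used two conjugate saddles in the region of absolute convergence to produce $d-O(\sqrt{d\log d})$ real zeros. That differentiation evens out zeros is a theme of Farmer and Rhoades \cite{FR} and Ki \cite{Ki}. That it damps the Dirichlet series in $\xi(s)$ is familiar from Conrey's work \cite{Conrey}. The maps $z_j$ below are analogues of the subordination functions of free probability \cite{BB}, whose link with differentiation is discussed in \cite{Steinerberger}. Estimating errors along characteristics is a device from the study of Dyson Brownian motion \cite{HL}.
\end{enumerate}
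\end{remarks}

Section \ref{sec2} deduces Theorem \ref{Thm1} and Corollary \ref{semi} from two auxiliary results, Theorems \ref{off} and \ref{on}. These are established in Sections \ref{sec3} and \ref{sec4}. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{Thm2} and \ref{Thm3}.

\section{Proof of Theorem \ref{Thm1}}\label{sec2}

\subsection{Notation and auxiliary results}

Let $h$ be holomorphic on $\HH$ with $\im h<0$, and let $y=\im w$. The Nevanlinna representation provides $\nu_0\ge0$ and a positive measure $\nu$ on $\R$ with
\begin{equation}\label{Nev}
K_h(w):=y\,|\im h(w)|=\nu_0y^2+\int\frac{y^2\,d\nu(r)}{|w-r|^2},\qquad h'(w)=-\nu_0-\int\frac{d\nu(r)}{(w-r)^2}.
\end{equation}
As $w$ moves up a vertical line, $K_h$ is nondecreasing with limit $\sup_\HH K_h$, while $K_h/y^2$ is nonincreasing. We have $|h'(w)|\le K_h(w)/y^2$. By \eqref{Nev} and the Schwarz--Pick lemma, on the disk of radius $y/2$ about $w$ we have
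\begin{equation}\label{Har}
h'\ll K_h(w)/y^2,\qquad h''\ll K_h(w)/y^3,\qquad|h|\asymp|h(w)|,\qquad|\im h|\asymp|\im h(w)|.
\end{equation}

By RH, $G(z)=\sum_l(z+t_l^2)^{-1}$, where the $t_l$ are the positive ordinates of the zeros of $\xi$. Hence $\im G<0$ on $\HH$, and $K_G(iy)\to\infty$ as $y\to\infty$. Given $x<0$, put $P:=n+d$, let $c_j:=0$ for $1\le j\le n$, and let $c_j:=1/x$ for $n<j\le P$. Define
\[
f_0:=F,\qquad f_j:=f_{j-1}'+c_jf_{j-1},\qquad\text{so that}\qquad f_P(0)=x^{-d}J^{d,n}(x).
\]
Each $f_j$ is transcendental of order less than $1$. By induction and Hadamard's theorem, $f_j/f_{j-1}$ has negative imaginary part on $\HH$, and $f_j$ has no zeros there. We define $\log f_j$ on $\HH$ by adding the principal logarithm of $f_j/f_{j-1}$ to $\log f_{j-1}$. Next, put
\[
\beta_j:=\frac1{G+c_j},\qquad w_j(z):=z-\sum_{l\le j}\beta_l(z),\qquad S_j:=\log F+\sum_{l\le j}\big(\log(G+c_l)-G\beta_l\big).
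\]
Then $S_j'=Gw_j'$. Equation \eqref{saddle} reads $w_P(z)=0$, and at a saddle we have
\[
W=w_P'(z),\qquad\pi(\Phi(x)-d)=\im\big(S_P(z)-\tfrac12\log W\big).
\]
Since $\im\beta_l=|\im G|\,|\beta_l|^2$ and $|G'(z)|<|\im G(z)|/\im z$, for $j\ge1$ we have
\begin{equation}\label{wprime}
\sum_{l\le j}|\beta_l(z)|^2=\frac{\im z-\im w_j(z)}{|\im G(z)|},\qquad|w_j'(z)-1|\le|G'(z)|\sum_{l\le j}|\beta_l(z)|^2<1-\frac{\im w_j(z)}{\im z}.
\end{equation}
In particular $|W-1|<1$. So the set of $x$ having a saddle is open, and $z$ and $\Phi$ are smooth on it.

For $\im w\ge0$ and $j\ge1$, the map $z\mapsto w+\sum_{l\le j}\beta_l(z)$ sends $\HH$ into itself and is $o(y)$ at $z=iy$. By Schwarz's lemma it has at most one fixed point. If $w\in\HH$, then it has exactly one. Otherwise its Denjoy--Wolff point would be $\infty$, and the map could not decrease imaginary parts. Thus $w_j$ has a holomorphic right inverse $z_j\colon\HH\to\HH$, and $\re z_j'>0$ by \eqref{wprime}. We let $z_0$ be the identity and write
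\[
u_j:=S_j\circ z_j,\qquad G_j:=u_j'=G\circ z_j,\qquad K_j:=K_{G_j}.
\]

\begin{theorem}\label{off}
There are absolute constants $C$ and $M$ such that the following hold for $0\le j\le P$ and $w\in\HH$.
\begin{enumerate}
\item If $K_j(w)\ge M$, then $|\log f_j(w)-u_j(w)-\frac12\log z_j'(w)|\le CK_j(w)^{-1/3}$.
\item In all cases $\im(\log f_j(w)-u_j(w))=O(1)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec3}. Let $Z(x)$ be the number of zeros of $J^{d,n}$ that exceed $x$.

\begin{lemma}\label{count}
The zeros of $J^{d,n}$ are simple. If $J^{d,n}(x)\ne0$, then $\im\log f_P(i\epsilon)\to\pi(Z(x)-d)$ as $\epsilon\to0^+$. If $x$ has a saddle, then $Z(x)=\Phi(x)+O(1)$.
\end{lemma}

\begin{proof}
The first claim is classical. The polynomials $A_d(Y):=Y^dJ^{d,n}(1/Y)$ are hyperbolic, and $A_{d+1}'=(d+1)A_d$. So a multiple zero $Y$ of $A_d$ is a multiple zero of $A_l$ for all $l\ge d$. Then $e^{Yz}F^{(n)}(z)=\sum_lA_l(Y)z^l/l!$ would be a polynomial, which it is not.

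The definition of $\log f_P$ remains valid, and is continuous in $Y$, when $1/x$ is replaced by any $Y$ with $\im Y\le0$. Where $A_d(Y)\neq0$, its limit at $w=0$ is a continuous branch of $\log A_d(Y)$. This branch is real at $Y=0$, because the $\gamma(j)$ are positive. Its imaginary part at $Y=1/x$ is therefore $-\pi\#\{k:1/x_k>1/x\}=\pi(Z(x)-d)$.

If $x$ has a saddle $z$, then $z_P(i\epsilon)\to z$ since $W\ne0$. The last claim now follows from Theorem \ref{off}(2), and from the continuity of $\Phi$ if $x$ is a zero.
\end{proof}

For a saddle $z$, we always write
\[
y:=\im z,\qquad v:=G(z),\qquad b:=|\im v|,\qquad K:=by.
\]
We call a sequence of saddles {\it regular} if
\begin{equation}\label{reg}
B:=K|W|\to\infty,\qquad\text{and}\qquad w_P''(z')\ll|W|/y\quad\text{for }|z'-z|\le y/2.
\end{equation}
Applying \eqref{Har} to $-\sum\beta_l$ shows that $w_P''\ll1/y$ on this disk. So a sequence with $K\to\infty$ and $|W|\gg1$ is regular.

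\begin{theorem}\label{on}
Along any sequence of triples $(d,n,k)$ for which the zeros $x_k$ have regular saddles, we have $\Phi(x_k)=k-\frac12+o(1)$.
\end{theorem}

The proof is in Section \ref{sec4}.

\subsection{The position of the saddle}

Write $\sqrt z=a+it$ with $a>0$, and put $\ell:=\frac14\log|z|$. For large $|z|$, Stirling's formula gives
\begin{equation}\label{Stir}
2\sqrt z\,G(z)=\frac12\log\frac{\sqrt z}{2\pi}+\frac{\zeta'}\zeta\Big(\frac12+\sqrt z\Big)+O(|z|^{-1/2}).
\end{equation}
Littlewood's consequence of RH \cite[Section 13.2]{MV} states that
\[
\frac{\zeta'}\zeta(\sigma+it)\ll\big((\log t)^{2-2\sigma}+1\big)\min\Big(\frac1{|\sigma-1|},\log\log t\Big),\qquad\frac12+\frac1{\log\log t}\le\sigma\le\frac32,
\]
for large $t$. Hence there is an absolute constant $A$ such that, for large $|z|$,
\begin{equation}\label{Gasym}
G(z)=\frac{\ell}{2\sqrt z}(1+\epsilon(z)),\qquad|\epsilon(z)|\le\frac1{100}\quad\text{if }a\ge\frac A{\log\log|z|}.
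\end{equation}
Moreover, $\epsilon(z)\to0$ if $|z|\to\infty$ with $a\gg1$. We take $c:=2A$.

\begin{lemma}\label{where}
Let $d\to\infty$ and $n\ge c\log d/\log\log d$. Uniformly for $x<0$ and for $z\in\HH$ with $w_P(z)\in[0,i]$, we have $|z|\to\infty$ and $a\ge2A/\log\log|z|$. If $n/\log d\to\kappa$, then $\liminf a\ge4\kappa$. For fixed $d$ and $n$, these points $z$ form a bounded set.
\end{lemma}

\begin{proof}
Taking imaginary parts, and using \eqref{wprime} with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{two}
\frac{n\im(1/G(z^*))}{\im z^*}\le1,\qquad|z-w_P(z)|^2\,\frac{|\im G(z^*)|}{\im z^*}\le P
\end{equation}
for $z^*=z$. By \eqref{Nev}, both inequalities persist for all $z^*$ directly above $z$. The second one gives the last claim, because $|z|^2\sum_l|z+t_l^2|^{-2}\to\infty$ as $|z|\to\infty$. The first one, at $z^*=z+i$, forces $|z|\to\infty$, because $n\to\infty$.

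For the other claims we may assume that $a$ is bounded. Given a bounded $a^*\ge a$ with $a^*\ge2A/\log\log|z|$, choose $z^*$ with $\re\sqrt{z^*}=a^*$. Then $\sqrt{z^*}\sim it$ and $\im z^*\sim2a^*t$, and \eqref{Gasym} applies at $z^*$. For $a^*=a+1$, the second inequality in \eqref{two} gives $t^2\ell\ll P$, so that $|z|\le P$. The first inequality gives
\[
a^*\ge(1-2|\epsilon(z^*)|-o(1))\,n/\ell.
\]
If $a^*=2A/\log\log|z|$ were allowed, we would get $n\le A\log P/\log\log P$, contrary to our hypothesis. Hence $a\ge2A/\log\log|z|$. Finally, taking $a^*=a+\delta$ with $\delta>0$ fixed gives $a+\delta\ge(4-o(1))n/\log P$, and $n/\log P\to\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

We first show that $x_k$ has a saddle. Fix a large $d$. By Lemma \ref{count} and Theorem \ref{off}(2), we can let $x\to x_k$ and $\epsilon\to0^+$ in such a way that
\[
\im S_P(z_P(i\epsilon))=\pi(k-d)+O(1).
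\]
By Lemma \ref{where}, the points $z_P(i\epsilon)$ have a limit point $z\in\HH\cup(0,\infty)$. Suppose that $z>0$. Then $G(z)>0$, and $G(z)+1/x_k$ is real. It is nonzero because $\sum\beta_l$ stays bounded. So $\im S_P$ tends to $0$ or to $-\pi d$, which is impossible for interior $k$. Hence $z\in\HH$ is the saddle of $x_k$, and $\Phi(x_k)=k+O(1)$.

By Theorem \ref{on}, it remains to check regularity, and for this we may pass to subsequences. Put
\[
\theta:=\arg z,\qquad\alpha:=-\arg v,\qquad\phi:=-\arg(v+1/x_k).
\]
These angles lie in $(0,\pi)$, and we assume that they converge. Equation \eqref{saddle} becomes $bz=ne^{i\alpha}\sin\alpha+de^{i\phi}\sin\phi$. Therefore
\begin{equation}\label{tri}
K=n\sin^2\alpha+d\sin^2\phi,\qquad n\sin\alpha\sin(\theta-\alpha)=d\sin\phi\sin(\phi-\theta).
\end{equation}
Also $|W-1|\le y|G'(z)|/b$ by \eqref{wprime}.

Suppose that $\theta\to\pi$. By Lemma \ref{where} and \eqref{Gasym}, we have $|2itG/\ell-1|\le\frac1{50}$ on the disk of radius $y/3$ about $z$. Cauchy's estimate gives $|W-1|\le\frac1{10}$, and $K\gg n$ by \eqref{tri}. So the saddles are regular.

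Otherwise $z$ stays in a sector $|\arg z|\le\pi-\delta$. In any such sector $G(z)\sim\log z/(8\sqrt z)$, and both sides are real on the positive axis. Cauchy's estimates then give
\begin{equation}\label{sector}
\frac{zG'(z)}{G(z)}\to-\frac12,\qquad G''(z)\ll\frac{|G(z)|}{|z|^2},\qquad\alpha\sim\frac\theta2,\qquad\mu:=-\arg(-G'(z))\sim\frac{3\theta}2.
\end{equation}
It follows that $\varrho:=y|G'(z)|/b\sim\cos(\theta/2)$. If $\theta\not\to0$, then again $|W|\gg1$ and $K\gg n$, and we are done.

Now suppose that $\theta\to0$, so that $\varrho\to1$. Put $p:=n\sin^2\alpha/K$, $q:=1-p$, and $\Sigma:=\theta+q\sin\phi$. By \eqref{tri}, we have $\phi>\theta$ and $p/q\sim\sin(\phi-\theta)/\sin\phi$. Moreover,
\[
W=1-\varrho\big(pe^{i(2\alpha-\mu)}+qe^{i(2\phi-\mu)}\big).
\]
We claim that $|W|\gg\Sigma$. There are three cases.
\begin{itemize}
\item If $\phi$ has a limit in $(0,\pi)$, then $W=\frac12(1-e^{2i\phi})+o(1)$.
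\item If $\phi\to\pi$, then $\im W=\varrho p\sin(\mu-2\alpha)+\varrho q\sin(\mu+2(\pi-\phi))\gg\Sigma$.
\item If $\phi\to0$, put $r:=\theta/\phi<1$. Then $p\sim(1-r)q$, so $q\ge\frac12-o(1)$, and
\[
\im W=q\phi\big(\tfrac12r(1-r)+\tfrac32r-2+o(1)\big)=-q\phi\big(\tfrac12(2-r)^2+o(1)\big).
\]
\end{itemize}
This proves the claim.

Next, $w_P''=G''\sum\beta_l^2-2(G')^2\sum\beta_l^3$. On the disk in \eqref{reg}, the bounds \eqref{Har} and \eqref{sector} give
\[
G'\ll b/y,\qquad G''\ll\theta b/y^2,\qquad\sum|\beta_l|^2\ll y/b,\qquad\sum|\beta_l|^3\ll\Sigma y/b^2.
\]
Hence $w_P''\ll\Sigma/y\ll|W|/y$ there.

Finally, let $\chi(u):=u-\sin u\cos u$ and $\theta_l:=\arg(z+t_l^2)$. Then $0<\theta_l<\theta$ and $\sum\sin^2\theta_l=K$. Using $\im(zv)=y\re v-b\re z$, we find that
\begin{equation}\label{index}
\pi\Phi(x_k)=\sum_l\chi(\theta_l)-n\chi(\alpha)+d(\pi-\chi(\phi))+O(1)=d(\pi-\chi(\phi))+O(1+K\theta).
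\end{equation}
Since $\min(\chi(\phi),\pi-\chi(\phi))\ll\sin^3\phi$, this gives $\min(k,d-k)\ll1+K\Sigma\ll1+B$. Thus $B\to\infty$, and the proof is complete.\qed

\begin{proof}[Proof of Corollary \ref{semi}]
Let $k/d\to\lambda\in(0,1)$, and keep the notation above. The second identity in \eqref{tri} gives $n\theta^2\ll d$. Hence $\theta\to0$ and $K\ll d$. By \eqref{index}, $\phi$ tends to the solution $\phi_0$ of $\pi-\chi(\phi_0)=\pi\lambda$. Then \eqref{saddle} and \eqref{tri} give
\[
\eta:=zv-n=\frac{dv}{v+1/x_k}=\frac{d\sin\phi}{\sin\alpha}e^{i(\phi-\alpha)}\sim\sqrt{nd}\,e^{i\phi_0}.
\]
By the first relation in \eqref{sector}, $G(r_n)/v=1+(1+o(1))\eta/n$. Since $x_kv=\eta/(d-\eta)$, it follows that $\sqrt{n/d}\,(1+G(r_n)x_k)\to-2\cos\phi_0$. The semicircle law gives mass $\lambda$ to $[-2\cos\phi_0,2]$.
\end{proof}

\section{Proof of Theorem \ref{off}}\label{sec3}

Put $\delta_j:=\log f_j-u_j$ and $e_j:=\delta_j-\frac12\log z_j'$. Since $|\arg z_j'|<\frac\pi2$, the $l$-th derivative of $\log z_j'$ at $w$ is $O((\im w)^{-l})$ for $1\le l\le3$. We prove (1) by induction on $j$, starting from $e_0=0$. We shall arrange that $CM^{-1/3}\le1$, and we use the inductive hypothesis only in the form
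\begin{equation}\label{hyp}
|e_j(w)|\le1\quad\text{whenever }K_j(w)\ge M.
\end{equation}
In the proof of (1), implied constants are independent of $C$ and $M$, provided that $M$ is large.

\begin{lemma}\label{step}
Assume \eqref{hyp}. Let $w=w_j(z)$ and $w^+=w_{j+1}(z)$ lie in $\HH$, and suppose that $K_j(w)\ge M$. Then
\[
e_{j+1}(w^+)-e_j(w)\ll K_j(w)^{-4/3}\big(K_j(w)-K_{j+1}(w^+)\big).
\]
\end{lemma}

\begin{proof}
In this proof, let $y=\im w$ and $K=K_j(w)$, and put $K^*:=K+K_{f_j'/f_j}(w)$. By \eqref{Har}, we have $e_j'''\ll K^*/y^3$ within distance $y/2$ of $w$. Let $h:=\frac14y(K^*)^{-1/3}$. As $K_j$ is nondecreasing on vertical lines, \eqref{hyp} applies at $w$, $w+ih$, and $w+2ih$. Taylor's formula gives $e_j'(w)\ll h^{-1}$ and $e_j''(w)\ll h^{-2}$. In particular,
\[
K^*\le2K+y|\delta_j'(w)|\le2K+O((K^*)^{1/3}),
\]
so $K^*\ll K$. Within distance $y/K$ of $w$, we therefore have
\begin{equation}\label{derivs}
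\delta_j'\ll K^{1/3}/y,\qquad\delta_j''\ll K^{2/3}/y^2.
\end{equation}

Put $\beta:=\beta_{j+1}(z)$, so that $w^+=w-\beta$ and $|\beta|\le y/K$. The definitions give
\[
\delta_{j+1}(w^+)=\big[u_j(w^+)-u_j(w)+\beta G_j(w)\big]+\delta_j(w^+)+\log\big(1+\beta(G_j(w^+)-G_j(w))+\beta\delta_j'(w^+)\big).
\]
The logarithm is principal, since its argument is a quotient of two numbers in the lower half-plane. By \eqref{Har} and \eqref{derivs}, up to errors $O(K^{2/3}|\beta|^2/y^2)$ the three terms equal
\[
\tfrac12\beta^2G_j'(w),\qquad\delta_j(w)-\beta\delta_j'(w),\qquad-\beta^2G_j'(w)+\beta\delta_j'(w).
\]
Since $w_{j+1}'(z)=w_j'(z)(1+\beta^2G_j'(w))$, we also have
\[
\log z_{j+1}'(w^+)=\log z_j'(w)-\beta^2G_j'(w)+O(|\beta|^2/y^2).
\]
The main terms cancel, leaving $e_{j+1}(w^+)-e_j(w)\ll K^{2/3}|\beta|^2/y^2$. To finish, note that $K-K_{j+1}(w^+)=|\im G(z)|\im\beta=K^2|\beta|^2/y^2$.
\end{proof}

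\begin{proof}[Proof of Theorem \ref{off}]
Assume (1) for all indices less than $j$. Let $K_j(w)\ge M$, and put $z=z_j(w)$. The numbers $K_l(w_l(z))=|\im G(z)|\im w_l(z)$ decrease to $K_j(w)$ as $l$ runs from $0$ to $j$. Summing Lemma \ref{step} over these steps gives
\[
e_j(w)\ll\int_{K_j(w)}^\infty u^{-4/3}\,du\ll K_j(w)^{-1/3}.
\]
We take $C$ to be the implied constant, and then take $M\ge C^3$ sufficiently large. This proves (1).

For (2), we use a device of the kind that Selberg applied to $\arg\zeta(s)$. By (1), we may assume that $w=\lambda+iy$ has $K_j(w)<M$. The function $K_j$ is unbounded, since $K_j(w_j(iu))\sim K_G(iu)$ as $u\to\infty$. So there is a point $w^*=\lambda+i\eta$ with $\eta>y$ and $K_j(w^*)=M$. For $h$ as in \eqref{Nev}, we have
\[
\re\big(h(\lambda+iu)-h(w^*)\big)=\int\frac{(\lambda-r)(\eta^2-u^2)\,d\nu(r)}{((\lambda-r)^2+u^2)((\lambda-r)^2+\eta^2)}.
\]
The integral of the absolute value of this over $0<u<\eta$ is at most $\frac\pi2K_h(w^*)$. We apply this to $h=f_j'/f_j$ and to $h=G_j$. In both cases $K_h(w^*)\ll M$, by the first paragraph of the proof of Lemma \ref{step}. Hence
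\[
\im\delta_j(w)=\im\delta_j(w^*)-(\eta-y)\re\delta_j'(w^*)+O(M),
\]
and this is $O(M)$ by (1) and \eqref{derivs}.
\end{proof}

\section{Proof of Theorem \ref{on}}\label{sec4}

Points $x$ close enough to $x_k$ have regular saddles and satisfy $\Phi(x)=\Phi(x_k)+o(1)$. On the two sides of $x_k$, the function $Z$ takes the values $k$ and $k-1$. It therefore suffices to show that $|Z(x)-\Phi(x)|\le\frac12+o(1)$ when $x$ has a regular saddle $z$ and $J^{d,n}(x)\ne0$. By Lemma \ref{count}, this is the assertion that
\begin{equation}\label{goal}
|\im\log f_P(0)-\Psi|\le\frac\pi2+o(1),\qquad\Psi:=\im\big(S_P(z)-\tfrac12\log W\big).
\end{equation}
We pass to subsequences freely, and we assume that $e^{i\Psi}\to e^{i\Psi_0}$. Our plan is to show that $f_P$ looks like a cosine on the scale $1/b$.

Let $\phi_j:=-\arg(v+c_j)$ and $R_j:=b\im w_j(z)=\sum_{l>j}\sin^2\phi_l$. The numbers $R_j$ decrease from $R_0=K\ge B/2$ to $R_P=0$ in steps of at most $1$. Define real entire functions
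\[
h_j(\tau):=|W|^{1/2}f_j\Big(\re w_j(z)+\frac\tau b\Big)\exp\Big(R_j-\re S_j(z)-\frac{\tau\re v}b\Big).
\]
Write $D=d/d\tau$. Since $b\beta_j(z)=e^{i\phi_j}\sin\phi_j$, the recursion for $f_j$ becomes
\[
h_j(\tau)=\big((\cos\phi_j+\sin\phi_j\,D)h_{j-1}\big)(\tau-\sin\phi_j\cos\phi_j).
\]
Hence $h_P=q_j(D)h_j$, where
\begin{equation}\label{mult}
q_j(s):=\prod_{l>j}(\cos\phi_l+s\sin\phi_l)e^{-s\sin\phi_l\cos\phi_l},\qquad|q_j(s)|\le\exp\Big(\frac{R_j}2(|s|^2-1)\Big).
\end{equation}
The bound follows by applying $u\le e^{u-1}$ to each $u=|\cos\phi_l+s\sin\phi_l|^2$.

Fix an integer $R\ge0$, and let $j$ be the largest index with $R_j\ge R$. Then $R_j\le R+1$, and $j=P$ if $R=0$. By \eqref{Har}, on the disk in \eqref{reg} we have $w_j'-w_P'\ll R_j/K=o(|W|)$. So for $z'=z+O(y/B)$, regularity gives
\[
w_j'(z')\sim W,\qquad G(z')=v+o(b),\qquad S_j(z')=S_j(z)+v(w_j(z')-w_j(z))+o(1).
\]
Note that $|W|y/B=1/b$. If $\tau$ lies in a compact subset of $\HH$ and $w=\re w_j(z)+\tau/b$, then Rouch\'e's theorem shows that $z_j(w)=z+O(y/B)$. In particular $K_j(w)=\im\tau+o(1)$. Theorem \ref{off}(1) now gives real numbers $\Psi^{(j)}$, with $\Psi^{(P)}=\Psi$, such that
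\begin{equation}\label{high}
|\log h_j(\tau)+i\tau-i\Psi^{(j)}|\le C(\im\tau)^{-1/3}+o(1)
\end{equation}
locally uniformly for $\im\tau>M$. As $f_j$ has only real zeros, $|h_j(\tau)|$ increases with $|\im\tau|$. By a diagonal argument, we may therefore assume that for every $R$ the functions $h_j$ converge locally uniformly to an entire function $h^{[R]}$. It satisfies
\begin{equation}\label{type}
h^{[R]}(\tau)\ll e^{|\im\tau|},
\end{equation}
with a constant independent of $R$. By \eqref{mult}, we may also assume that $q_j$ converges to an entire function $q^{[R]}$.

\begin{lemma}\label{cosine}
We have $h^{[0]}(\tau)=2\cos(\tau-\Psi_0)$.
\end{lemma}

\begin{proof}
We first pass to the limit in $h_P=q_j(D)h_j$. Let $\eta$ be large and fixed, and put $\lambda:=(h_j'/h_j)(i\eta)$. By \eqref{high}, eventually $|\lambda|\le2$. The Hadamard product and the inequality $|1+s|\le\exp(\re s+\frac12|s|^2)$ give
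\[
|h_j(i\eta+s)|\le|h_j(i\eta)|\exp\Big(|\lambda s|+\frac{|\im\lambda|}{2\eta}|s|^2\Big).
\]
So $h_j(\tau)\ll_{\delta,R}e^{\delta|\tau|^2}$ along the sequence, for each $\delta>0$. Expand $q_j(D)h_j(\tau)$ in powers of $D$. By \eqref{mult} and Cauchy's estimates, for bounded $\tau$ the $l$-th term is $O(\sqrt l\,(4\delta(R+1))^{l/2})$. For small $\delta$, dominated convergence gives $h^{[0]}=q^{[R]}(D)h^{[R]}$.

By \eqref{type}, the Fourier transform $T_R$ of $h^{[R]}$ is a distribution supported in $[-1,1]$. We have just shown that $T_0(u)=q^{[R]}(iu)T_R(u)$. For smooth $\varphi$ compactly supported in $(-1,1)$, the bound \eqref{type} gives $\langle T_R,\varphi\rangle\ll\|\varphi\|_{C^2}$ uniformly in $R$. By \eqref{mult}, $q^{[R]}\to0$ locally uniformly in the unit disk as $R\to\infty$. Hence $\langle T_0,\varphi\rangle=0$.

Thus $T_0$ is supported in $\{\pm1\}$. Since $h^{[0]}$ is bounded and real on $\R$, it equals $\omega e^{-i\tau}+\bar\omega e^{i\tau}$ for some constant $\omega$. Letting $\tau\to i\infty$ in \eqref{high} gives $\omega=e^{i\Psi_0}$.
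\end{proof}

\begin{proof}[Proof of Theorem \ref{on}]
By Lemma \ref{cosine}, locally uniformly on $\HH$ we have
\[
\log h_P(\tau)-i\Psi\to-i\tau+\log\big(1+e^{2i(\tau-\Psi_0)}\big),
\]
and \eqref{high} shows that the last logarithm is principal. If $\cos\Psi_0\ne0$, then the convergence extends to $\tau=0$, and \eqref{goal} follows.

If $\cos\Psi_0=0$, then $\im\log h_P(i\epsilon)-\Psi\to0$ for each fixed $\epsilon>0$. Near $0$, the function $h_P$ has exactly one zero, and it is real. As $\tau$ moves from $i\epsilon$ to $0$, this zero changes the argument by at most $\frac\pi2$, and the remaining factor changes it by $O(\epsilon)$. Again \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec5}

Since $g(z)=\frac14\int_0^1(2\pi+u\sqrt z)^{-1}du$, we have $\im g<0$ on $\HH$. So the version of \eqref{saddle} that defines $\Phi_0$ also has at most one solution in $\HH$. For $\sigma>1$ we define $\arg\zeta(\sigma+it)$ by the Euler product. Then
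\begin{equation}\label{Euler}
|\arg\zeta(\sigma+it)|\le\sum_p\arcsin(p^{-\sigma}).
\end{equation}
We also put
\[
\mathcal S(z',v'):=\log F(z')-z'v'+\sum_{j\le P}\log(v'+c_j).
\]
At a saddle, $(z,v)$ is a critical point of $\mathcal S$, and $\mathcal S(z,v)=S_P(z)$.

\begin{lemma}\label{compare}
Suppose that the points $x$ have regular saddles $z$, with $|z|\to\infty$ and $\liminf\re\sqrt z>\frac12$. Then $\Phi_0(x)$ is eventually defined, and
\[
\Phi(x)=\Phi_0(x)+\frac1\pi\arg\zeta\Big(\frac12+\sqrt z\Big)+o(1).
\]
\end{lemma}

\begin{proof}
We work on the disk $|z'-z|\le\delta y$, with $\delta$ small and fixed. By Harnack's inequality, $a':=\re\sqrt{z'}$ stays above a constant greater than $\frac12$ there. We have $y\ll a'|z'|^{1/2}$ and $(\zeta'/\zeta)(\frac12+\sqrt{z'})\ll2^{-a'}$. So $\log\zeta(\frac12+\sqrt{z'})$ has derivative $O(1/y)$, and \eqref{Stir} gives
\[
G-g\ll1/y=o(b).
\]

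Put $\tilde w(z'):=z'-\sum_j(g(z')+c_j)^{-1}$. Since $\sum|\beta_j|^2\ll y/b$, we have $\tilde w-w_P\ll1/b$. By Cauchy's estimate, $\tilde w'-w_P'\ll1/K=o(|W|)$ on a smaller disk. By \eqref{reg} and Rouch\'e's theorem, $\tilde w$ has a zero $\tilde z=z+O(y/B)$, and $\tilde w'(\tilde z)\sim W$. Hence $\Phi_0(x)$ is defined, and
\[
\pi(\Phi_0(x)-d)=\im\Big(\mathcal S(\tilde z,g(\tilde z))-\log\zeta\big(\tfrac12+\sqrt z\big)-\tfrac12\log W\Big)+o(1).
\]

It remains to compare the two values of $\mathcal S$. Between $z$ and $\tilde z$, the function $\mathcal S(z',G(z'))$ has derivative $-G'w_P\ll1/y$. Between $G(\tilde z)$ and $g(\tilde z)$, the function $\mathcal S(\tilde z,v')$ has derivative $-\tilde z+\sum(v'+c_j)^{-1}\ll1/b$. Therefore $\mathcal S(\tilde z,g(\tilde z))-\mathcal S(z,v)\ll1/B+1/K=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For (1), the proof of Theorem \ref{Thm1} shows that the saddles are regular after passing to subsequences. Lemma \ref{where} gives $\liminf\re\sqrt z\ge4\kappa>\frac12$. So (1) follows from Theorem \ref{Thm1}, Lemma \ref{compare}, and \eqref{Euler}. This also proves (2) when $\kappa=\infty$.

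Now let $\kappa<\infty$. Fix $a>\max(\frac12,4\kappa)$, and put $h:=a-4\kappa$. Define $T$ by $T^2\log T=8hd$, and let $\ell=\frac12\log T$. Then $n/\ell\to4\kappa$. Let $z=(\omega+iT)^2$, where $\omega$ lies in a compact subset of $\re\omega>\frac12$. By \eqref{Stir},
\[
G(z)\sim\frac\ell{2iT},\qquad z-\frac n{G(z)}=-T^2+2iT(\omega-4\kappa+o(1)).
\]
Equation \eqref{saddle} therefore takes the form
\[
\frac1x=\frac d{z-n/G(z)}-G(z)=-\frac d{T^2}-\frac{i\ell}{2hT}(\omega-a+o(1)).
\]
Let $1/x=-d/T^2+\ell\tau/(2hT)$, with $\tau$ real and bounded. By Rouch\'e's theorem, $x$ has a saddle with $\omega=a+i\tau+o(1)$. Here $K\asymp\ell$, and $y|G'(z)|/b\to0$ by Cauchy's estimate. So these saddles are regular. Since $(z,v)$ is a critical point of $\mathcal S$, we have
\[
\frac{\partial}{\partial\tau}\im S_P(z)=\frac\ell{2hT}\im\frac d{v+1/x}=\frac\ell{2hT}\im\Big(z-\frac nv\Big)\sim\ell.
\]
By Lemma \ref{count}, the number of zeros of $J^{d,n}$ that correspond to a $\tau$-interval of fixed length tends to infinity. The middle one of these zeros has interior index.

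Fix $\delta>0$. By Kronecker's theorem, the right side of \eqref{Euler} is the supremum over $t$ of the almost periodic function $\arg\zeta(\sigma+it)$. So there are $\tau_0,\delta'>0$ such that every interval $[T,T+\tau_0]$ contains an interval of length $\delta'$ on which
\[
\arg\zeta(\tfrac12+a+it)\ge\pi\big(E(a/4)-\delta\big).
\]
Theorem \ref{on} and Lemma \ref{compare} now give an interior $k$ with $k-\frac12-\Phi_0(x_k)\ge E(a/4)-\delta-o(1)$. We let $\delta\to0$ and $a\to\max(\frac12,4\kappa)$ sufficiently slowly. Together with (1), this proves (2).
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{sec6}

In this section $F$ and $J^{d,n}$ are formed from $\Lambda$, constants may depend on $L$, and $\kappa_0:=\frac m4(\Theta-\frac12)$. The zeros of $\Lambda$ lie in a strip $|\re s-\frac12|\le\Delta$. So the zeros of $F$ lie in the convex set $\{\omega^2:|\re\omega|\le\Delta\}$. Since $F$ has order $\frac12$, the Gauss--Lucas theorem puts the zeros of every $F^{(n)}$ in the same set. In particular, they satisfy
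\begin{equation}\label{para}
|\im z|\le2\Delta|z|^{1/2}.
\end{equation}
By the Phragm\'en--Lindel\"of principle, $L(s)$ is polynomially bounded at large heights in every right half-plane.

\subsection{Derivatives at large height}

Let $t\to\infty$, put $\ell:=\frac m2\log t$, and define
\[
\varphi(\omega):=\frac{F(-t^2+2it\omega)}{|H_L(\frac12+it)|},\qquad\psi(\omega):=e^{-\ell\omega}\varphi(\omega).
\]
Then $\varphi(-\bar\omega)=\overline{\varphi(\omega)}$. By Stirling's formula, there are a constant $c_L\in\C$ and real numbers $\vartheta=\vartheta(t)$ such that, for bounded $\omega$,
\begin{equation}\label{psi}
\psi(\omega)=(1+o(1))e^{i\vartheta+c_L\omega}L\big(\tfrac12+it+\omega+O(1/t)\big).
\end{equation}
Suppose that $|\psi|\le e^{o(\ell)}$ locally uniformly in a half-plane $\re\omega>b_0\ge0$. Then
\begin{equation}\label{PL}
|\varphi(\omega)|\le\exp\big(\ell\max(|\re\omega|,b_0)+o(\ell)\big)
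\end{equation}
locally uniformly in $\C$. For $|\re\omega|>b_0$, this follows by symmetry. For the rest, apply the maximum principle to $\ell^{-1}\log|\varphi(\omega)|+\delta\re(\omega^2)$ on the rectangle $|\re\omega|\le b_0+\delta$, $|\im\omega|\le1/\delta$, and then let $\delta\to0$. The polynomial bound for $L$ handles the horizontal sides.

On $[-\pi,\pi]$, the kernel
\[
k_n(\theta):=\frac{n!}{2\pi n^n}\exp(ne^{i\theta}-in\theta)
\]
has integral $1$ and satisfies $k_n(\theta)\ll\sqrt n\,e^{-n(1-\cos\theta)}$. Cauchy's formula gives the two identities
\begin{align}
\varphi^{(n)}(\omega)&=\ell^ne^{\ell\omega}\int_{-\pi}^\pi\psi\Big(\omega+\frac n\ell e^{i\theta}\Big)k_n(\theta)\,d\theta,\label{C1}\\
J^{d,n}(z/d)&=\int_{-\pi}^\pi F^{(n)}(ze^{i\theta})k_d(\theta)\,d\theta.\label{C2}
\end{align}
Suppose that $n/\ell\to a>0$. By \eqref{PL}, the integrand in \eqref{C1} is exponentially small in $\ell$ on every compact set of pairs $(\omega,\theta)$ on which
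\begin{equation}\label{tail}
\theta\ne0,\qquad\re\omega+a>b_0,\qquad2\re\omega+a(1+\cos\theta)>0.
\end{equation}
Indeed, these conditions say that $\max(|\re\omega+a\cos\theta|,b_0)<\re\omega+a$.

\begin{lemma}\label{barrier}
Let $\kappa>\kappa_0$. If $R$ is sufficiently large, then $F^{(n)}$ has no non-real zero $z$ with $|z|\ge R$ and $\kappa\log|z|\le n\le2\kappa\log|z|$.
\end{lemma}

\begin{proof}
Otherwise, \eqref{para} gives a sequence of zeros $-t^2+2it\omega_1$ with $t\to\infty$ and $\omega_1>0$, along which $\omega_1\to\omega_0\ge0$ and $n/\ell\to a>b_0:=\Theta-\frac12$. On compact subsets of $\re s>\Theta$, the functions $\ell^{-1}\log L(s+it)$ are eventually holomorphic, and their real parts are bounded above. They tend to $0$ when $\re s$ is large, and hence throughout $\re s>\Theta$ by Vitali's theorem. Thus $\log\psi=o(\ell)$ locally uniformly in $\re\omega>b_0$.

Let $\ell^nU(\omega)$ be the contribution of $|\theta|\le\frac\pi2$ to \eqref{C1}. By the symmetry of $\varphi$,
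\begin{equation}\label{HB}
\ell^{-n}\varphi^{(n)}(\omega)=U(\omega)+(-1)^n\overline{U(-\bar\omega)}.
\end{equation}
Let $\omega$ lie in a small fixed disk about $\omega_0$. For complex $\theta$ near $0$, the integrand equals $k_n(0)e^{\ell p(\theta)}$, where $p(\theta)\to a(e^{i\theta}-1-i\theta)$ uniformly. So $p$ has a critical point $\theta_*=o(1)$, with $p(\theta_*)\to0$ and $p''(\theta_*)\to-a$. We translate a short fixed segment about $\theta=0$ by $\theta_*$ and apply Laplace's method. The connecting segments are exponentially small, and so is the rest of the range by \eqref{tail}. Hence
\[
U(\omega)\sim e^{\ell\omega+\ell p(\theta_*)}.
\]
In particular, $\ell^{-1}\log|U|$ is harmonic on the disk and tends to $\re\omega$.

If $\omega_0>0$, then the range $|\theta|\ge\frac\pi2$ is also negligible by \eqref{tail}, and so $\varphi^{(n)}(\omega_1)\ne0$. If $\omega_0=0$, we use the fact that the derivatives of $\ell^{-1}\log|U|$ converge too. This gives $|U(\omega_1)|>|U(-\omega_1)|$, and $\varphi^{(n)}(\omega_1)\ne0$ by \eqref{HB}. Both cases contradict the choice of $\omega_1$.
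\end{proof}

\begin{lemma}\label{limit}
Suppose that $n/\ell\to a>0$, that $d\ge t^{2+\epsilon}$ for a fixed $\epsilon>0$, and that $\psi\to\psi^*$ locally uniformly in $\re\omega>b_0\ge0$. Then, locally uniformly in $\re\omega>\max(0,b_0-a)$,
\[
\frac{(2it)^n}{|H_L(\frac12+it)|\,\ell^ne^{\ell\omega}}\,J^{d,n}\Big(\frac{-t^2+2it\omega}d\Big)\to\psi^*(\omega+a).
\]
\end{lemma}

\begin{proof}
The kernels $k_n$ form an approximate identity. So \eqref{C1} and \eqref{tail} give $\ell^{-n}e^{-\ell\omega}\varphi^{(n)}(\omega)\to\psi^*(\omega+a)$. Now take $z=-t^2+2it\omega$ in \eqref{C2}. For $|\theta|\le\theta_1:=1/(t\ell^2)$, the rotation of $z$ changes $\omega$ by $O(\ell^{-2})$. Since $d\theta_1^2\to\infty$, this range gives the stated limit.

Stirling's formula, the functional equation, and the polynomial bound for $L$ show that
\[
|\Lambda(\tfrac12+u)|\le|H_L(\tfrac12+it)|\,e^{O(\ell(1+|u-it|))},\qquad|u|\le2t.
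\]
We apply Cauchy's estimate on the unit circle about $ze^{i\theta}$. As $n\ll\ell$, the normalized integrand in \eqref{C2} is
\[
\ll\sqrt d\exp\big(-\tfrac15d\theta^2+O(\ell^2+\ell t|\theta|)\big).
\]
For $|\theta|>\theta_1$ this is $O(\sqrt d\,e^{-d\theta^2/10})$, because $d\ge t^{2+\epsilon}$. So that range contributes $o(1)$.
\end{proof}

\subsection{The upper bound}

Fix $\kappa>\kappa_0$. We claim that for large $n$, every zero of $F^{(n)}$ with $|z|\le e^{n/\kappa}$ is real. To see this, we combine Lemma \ref{barrier} with the method of chains of non-real zeros from Kim's work on a conjecture of P\'olya \cite{Kim}.

Suppose that $\rho_n\in\HH$ is a zero of $F^{(n)}$ with $|\rho_n|\le e^{n/\kappa}$. By Jensen's theorem on non-real critical points, there are zeros $\rho_j\in\HH$ of $F^{(j)}$ such that
\begin{equation}\label{chain}
|\rho_{j+1}-\re\rho_j|\le\im\rho_j,\qquad0\le j<n.
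\end{equation}
Let $R$ be large and fixed, and put $s_j:=\max(|\rho_j|,R)$. By \eqref{para} and \eqref{chain}, we have $s_{j-1}\le2s_j$. For large $n$ we have $n\ge\kappa\log s_n$, so there is a least $j\ge1$ with $j\ge\kappa\log s_j$. It satisfies $j<1+\kappa\log(2s_j)\le2\kappa\log s_j$. Lemma \ref{barrier} forces $s_j=R$. Hence $j$ is bounded independently of $n$, and so is $|\rho_0|\le2^jR$.

By \eqref{chain}, the numbers $\im\rho_j$ are nonincreasing, and $\sum_j(\re\rho_{j+1}-\re\rho_j)^2\le(\im\rho_0)^2$. Fix $z$ with $F(z)\ne0$. The polygonal path through $z,\rho_0,\dots,\rho_{n-1}$ then has length $V\ll\sqrt n$. Integrating $n$ times along it gives Gontcharoff's inequality
\[
|F(z)|\le\frac{V^n}{n!}\max|F^{(n)}|,
\]
where the maximum is over the path. Since $F$ has order $\frac12$, Cauchy's estimate on circles of radius $n$ bounds the right side by $(eV/n)^n$. This tends to $0$, a contradiction that proves the claim.

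We now use a consequence of a theorem of Obreschkoff \cite[Corollary to Theorem 3]{KL}: if the zeros of a real polynomial satisfy $|\im z|\le\delta|z|$, then its Jensen polynomials of degree at most $\delta^{-2}$ are hyperbolic. By taking partial Hadamard products, the same holds for $F^{(n)}$. The claim and \eqref{para} allow $\delta=2\Delta e^{-n/(2\kappa)}$. Hence $N_L(d)\le\kappa\log d+O_\kappa(1)$, as required.

\subsection{The lower bound}

We may assume that $\kappa_0>0$. Fix $0<\kappa<\kappa_0$, and then fix $a$ with $4\kappa/m<a<\Theta-\frac12$. Given any sequence $d\to\infty$, put $n:=\lceil\kappa\log d\rceil$ and $T:=d^{2\kappa/(ma)}$. For $t\in[T,2T]$, we have $n/\ell\to a$ and $d\ge t^{2+\epsilon}$ for some fixed $\epsilon>0$.

We claim that $t$ can be chosen so that, along a subsequence, $L(s+it)$ converges locally uniformly in a half-plane $\re s>\frac12+b_0$ with $b_0\geq0$, and the limit has a zero $\rho$ there with $\re\rho>\frac12+a$. Note that any such limit tends to $1$ as $\re s\to\infty$, so it is not identically zero.

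Suppose first that $L$ has a zero in its half-plane of absolute convergence. Since $\Theta>\frac12+a$, it has such a zero $\rho$ with $\re\rho>\frac12+a$. By almost periodicity, we can choose $t$ so that $L(s+it)\to L(s)$ in that half-plane. This gives the claim.

Suppose next that the coefficients are periodic and that $L$ has no zero with $\re s>1$. A theorem of Saias and Weingartner \cite{SW} then shows that $L(s)=D(s)L(s,\chi)$, where $D$ is a Dirichlet polynomial and $\chi$ is a Dirichlet character. By \cite{Alpoge} and the inequality $\Theta>\frac12+a$, the factor $D$ has a zero with real part exceeding $\frac12+a$. Fix a closed disk about this zero inside $\re s>\frac12+a$. By almost periodicity and Rouch\'e's theorem, $D(s+it)$ has a zero in the disk for a set of $t\in[T,2T]$ of measure $\gg T$. The mean square of $L(\sigma+it,\chi)$ over $[T,2T]$ is bounded, locally uniformly for $\sigma>\frac12$. So outside an arbitrarily small proportion of these $t$, the functions $L(s+it,\chi)$ obey fixed bounds on all compact subsets of $\re s>\frac12$, once $T$ is large. Montel's theorem gives the claim with $b_0=0$.

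By \eqref{psi}, after passing to a further subsequence, Lemma \ref{limit} applies with $\psi^*\not\equiv0$ and $\psi^*(\rho-\frac12)=0$. By Hurwitz's theorem, $J^{d,n}$ has a zero $(-t^2+2it\omega)/d$ with $\omega\to\rho-\frac12-a$. Since $\re\omega>0$, this zero is not real. The original sequence was arbitrary, so $N_L(d)>\kappa\log d$ for all large $d$. This completes the proof of Theorem \ref{Thm3}.\qed

\end{document}
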